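\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Conf}{\mathcal{P}}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{An elementary approach to irreducible representations\\ of Hecke--Kiselman monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_n$ be the Hecke--Kiselman monoid of the oriented cycle of length $n$. Wiertel proved that an irreducible representation of $K[C_n]$ is induced either by an idempotent of $C_n$ or by a representation of one of $n-1$ semigroups of matrix type. We give a short proof of this theorem directly from the defining relations, by following a vector that is fixed by as many generators as possible. The proof uses no normal forms, no structure theory of $C_n$ and no polynomial identities, and it works over every field. Over an algebraically closed field the same method yields the representations explicitly, their dimensions, and the prime spectrum of $K[C_n]$. A brief reduction then covers all Hecke--Kiselman algebras satisfying a polynomial identity.
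\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite simple oriented graph. The Hecke--Kiselman monoid $\HK_\Theta$, defined by Ganyushkin and Mazorchuk \cite{GM}, has a generator $x_j$ for each vertex $j$, and the following relations.
\begin{itemize}
\item[(i)] $x_j^2=x_j$ for every $j$,
\item[(ii)] $x_jx_l=x_lx_j$ for nonadjacent vertices $j,l$,
\item[(iii)] $x_jx_lx_j=x_lx_jx_l=x_jx_l$ for every arrow $j\to l$.
\end{itemize}
The basic infinite example is the monoid $C_n$ of the cycle $1\to2\to\cdots\to n\to1$, where $n\geqslant3$.

The irreducible representations of $K[C_n]$ over an algebraically closed field $K$ were classified by Wiertel \cite[Theorem 4.2]{W}. Her proof rests on a considerable amount of earlier work. A Gr\"obner basis \cite{MO2} and an analysis of reduced words show that all but finitely many elements of $C_n$ lie in certain semigroups of matrix type \cite{OW}. The algebra $K[C_n]$ is then shown to be Noetherian and semiprime \cite{OW,OW2}. Together with its polynomial identity and its Gelfand--Kirillov dimension \cite{MO1}, this determines the prime ideals. The last step uses the description of the idempotents \cite{F,GM}, the $\mathcal J$-triviality of $C_n$ \cite{D}, and the representation theory of finite monoids.

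Our purpose is to prove the theorem without any of these results. In a simple module, take a nonzero vector fixed by a largest possible proper set of generators, and regard their indices as particles on the cycle. Any generator fixes this vector, kills it, or moves one particle a step forward. If the motion cannot go on forever, then it stops at a common eigenvector of the generators, and the module is one-dimensional. Otherwise the module comes from a semigroup of matrix type.

Several ingredients have precedents. Particles hopping on a circle are a standard model for the affine nil-Temperley--Lieb algebra, see Postnikov \cite{P}, Korff and Stroppel \cite{KS}, and Benkart and Meinel \cite{BM}. We use an idempotent version of that model. It amounts to taking exterior powers of a linear form of the action of $C_n$ used in \cite{AD,OW}, as Hivert and Thi\'ery \cite{HT} did for monoids of nondecreasing functions. Similar integer sequences occur in Lebed's solution of the word problem for $C_n$ \cite{L}. The passage to an extremal element that every generator fixes or kills appears, for ideals, in \cite{OW2}. The step that replaces the structure theory is Lemma~\ref{transport}, which finds the particle model inside an arbitrary module.

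We now fix the notation needed to state the theorem. Put $R=K[C_n]$. Modules are left modules, and indices of generators are read in $\Z_n=\Z/n\Z$. Following \cite{OW}, for $i=0,\ldots,n-2$ let
$$s_i=x_n(x_1x_2\cdots x_i)(x_{n-1}x_{n-2}\cdots x_{i+1}),\qquad
I_i=\{w\in C_n: C_nwC_n\cap\langle s_i\rangle=\emptyset\},$$
where $\langle s_i\rangle$ is the set of powers of $s_i$, and let $I_{-1}=I_0\cup C_ns_0C_n$. These sets are ideals, possibly empty. Let
$$M_i=(C_ns_iC_n\setminus I_i)\cup\{\theta\}$$
be the ideal generated by $s_i$ in the Rees quotient $C_n/I_i=(C_n\setminus I_i)\cup\{\theta\}$. Its contracted algebra $K_0[M_i]=K[M_i]/K\theta$ is an ideal of $R/K[I_i]$. This $M_i$ is the semigroup of matrix type of \cite{OW,W}, since the latter is an ideal of $C_n/I_i$ that contains $s_i$ and consists of multiples of $s_i$. This remark serves only to match the notation.

Section~\ref{sec:fixed} introduces the particle model, and the main result, Theorem~\ref{main}, is proved in Section~\ref{sec:main}. In these two sections $K$ is arbitrary and nothing is quoted. The remaining sections, where $K$ is algebraically closed, recover the accompanying results of \cite{W}. Section~\ref{sec:Mi} describes the simple $K_0[M_i]$-modules and adds a closed formula for their dimensions. Prime ideals are treated in Section~\ref{sec:prime}, and general PI Hecke--Kiselman algebras in Section~\ref{sec:PI}.

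\section{Fixed vectors and ideals of $C_n$}\label{sec:fixed}

For an $R$-module $V$ and $X\subseteq\Z_n$ put
$$V^X=\{v\in V: x_jv=v\text{ for all }j\in X\}.$$
The \emph{level} of a nonzero module $V$ is the largest size of a proper subset $X\subsetneq\Z_n$ with $V^X\neq0$. For $X\subsetneq\Z_n$ let $e_X$ be the product of the $x_j$, $j\in X$, ordered so that $x_{j-1}$ stands to the left of $x_j$ whenever both occur. In particular $e_\emptyset=1$.

\begin{lemma}\label{fixed}
We have $x_jV^X\subseteq V^{(X\setminus\{j-1\})\cup\{j\}}$. If $X\neq\Z_n$, then $x_je_X=e_X$ for all $j\in X$, so $e_X$ is an idempotent.
\end{lemma}
\begin{proof}
The relations give $x_lx_jx_l=x_jx_l$ for every $l\neq j-1$. So if such an $x_l$ fixes $v$, then it fixes $x_jv$. As $x_j$ also fixes $x_jv$, the inclusion follows. Now apply the letters of $e_X$, from right to left, to the vector $1$ of the module $R$. The letter $x_{j-1}$ is never applied before $x_j$, so no index is lost and $e_X\in R^X$.
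\end{proof}

Fix $1\leqslant k\leqslant n-1$. A \emph{configuration} is a sequence of integers $a=(a_1,\ldots,a_k)$ with
$$a_1<a_2<\cdots<a_k<a_1+n.$$
The residues of its entries form a $k$-element set $\bar a\subsetneq\Z_n$, the set of \emph{occupied sites}. Order the set $\Conf_k$ of configurations coordinatewise. On the vector space $W_k$ with basis $\Conf_k$ define
$$x_ja=\begin{cases}
a&\text{if } j\in\bar a,\\
a\text{ with the entry congruent to $j-1$ increased by }1&\text{if } j\notin\bar a,\ j-1\in\bar a,\\
0&\text{if } j\notin\bar a,\ j-1\notin\bar a.
\end{cases}$$
In the second case we speak of a \emph{move}. These operators commute with the order automorphism
$$t(a_1,\ldots,a_k)=(a_2,\ldots,a_k,a_1+n)$$
of $\Conf_k$. Note that $ta>a$ and that $t^k$ adds $n$ to every entry. Hence for any $a,b$ we have $t^ma\geqslant b$ for all large $m$.

\begin{lemma}\label{module}
These operators make $W_k$ an $R$-module.
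\end{lemma}
\begin{proof}
The operator $x_j$ is idempotent and involves only the sites $j-1,j$. This gives (i) and (ii). For (iii), consider the sites $j-1,j,j+1$. If at most one of them is occupied, then each of the words $x_jx_{j+1}$, $x_jx_{j+1}x_j$, $x_{j+1}x_jx_{j+1}$ gives $0$. If two are occupied, then each word brings the two entries to the sites $j,j+1$, keeping their order. If all three are occupied, then each word fixes the configuration.
\end{proof}

The next lemma is the usual diamond argument.

\begin{lemma}\label{paths}
If $a\leqslant b$, then some sequence of moves leads from $a$ to $b$. The product $p(b,a)\in C_n$ of the generators used, written from right to left, does not depend on the sequence.
\end{lemma}
\begin{proof}
We use induction on $\sum_r(b_r-a_r)$, starting with $p(a,a)=1$. Let $a\neq b$, and extend the sequences by $a_{r+k}=a_r+n$, $b_{r+k}=b_r+n$. If $a_r<b_r$ and $a_{r+1}=a_r+1$, then $a_{r+1}\leqslant b_r<b_{r+1}$. Since $k<n$, the equality $a_{r+1}=a_r+1$ cannot hold for $k$ consecutive values of $r$. So there is an $r$ with $a_r<b_r$ and $a_r+1<a_{r+1}$. Increasing this entry is a move to a configuration $\leqslant b$, and existence follows by induction.

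Suppose that two sequences start with $x_j$ and $x_l$. By induction their products are $p(b,x_ja)x_j$ and $p(b,x_la)x_l$, so we may assume that $j\neq l$. As $j,l\notin\bar a$ and $j-1,l-1\in\bar a$, we have $l\neq j\pm1$. Thus $x_jx_l=x_lx_j$, and the two moves can be made in either order, leading to a configuration $c\leqslant b$. By induction both products equal $p(b,c)x_jx_l$.
\end{proof}

It follows that $p(c,b)p(b,a)=p(c,a)$ and $p(tb,ta)=p(b,a)$ for $a\leqslant b\leqslant c$. Whenever $k$ is fixed we write
$$o=(0,1,\ldots,k-1),\qquad s=s_{k-1}=e_{\bar o}\,x_{n-1}\cdots x_k.$$
Apply the letters of $s$ to $o$. First the last entry moves from $k-1$ to $n-1$, then each of the other entries moves one step, and finally the last entry moves to $n$. The result is $to$, and every letter has made a move. Therefore
\begin{equation}\label{loop}
p(t^{m+1}o,t^mo)=s,\qquad p(t^mo,o)=s^m\qquad(m\geqslant0).
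\end{equation}

\begin{lemma}\label{transport}
Let $V$ be an $R$-module, $a\in\Conf_k$, $v\in V^{\bar a}$ and $w\in C_n$.
\begin{enumerate}
\item[1)] If $wa=b\neq0$, then $wv=p(b,a)v\in V^{\bar b}$.
\item[2)] If $wa=0$ and $V$ has level $k$, then $wv=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the length of a word representing $w$, it suffices to take $w=x_j$. If $j\in\bar a$, then $x_j$ fixes both $a$ and $v$. If $x_j$ makes a move, then $p(b,a)=x_j$, and $x_jv\in V^{\bar b}$ by Lemma~\ref{fixed}. If $j-1,j\notin\bar a$, then the same lemma gives $x_jv\in V^{\bar a\cup\{j\}}$. The set $\bar a\cup\{j\}$ has $k+1$ elements and omits $j-1$, so $x_jv=0$ when $V$ has level $k$.
\end{proof}

Applied to the module $R$ itself, this lemma identifies the ideals $I_i$. A related description of them is studied by means of reduced words in \cite[Section 3]{OW}.

\begin{proposition}\label{ideals}
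For $1\leqslant k\leqslant n-1$ we have $I_{k-1}=\{w\in C_n: wW_k=0\}$. Moreover,
$$\emptyset=I_{n-2}\subseteq I_{n-3}\subseteq\cdots\subseteq I_0\subseteq I_{-1},$$
and $e_X\in I_{|X|-2}$ whenever $2\leqslant|X|\leqslant n-1$.
\end{proposition}
\begin{proof}
If $w\notin I_{k-1}$, then $w$ is a factor of some $s^m$. Since $s^mo=t^mo$, we get $wW_k\neq0$. Conversely, let $wa=b\neq0$ with $a\in\Conf_k$. After applying a power of $t$ we may assume that $a\geqslant o$. Choose $m\geqslant0$ with $t^mo\geqslant b$. Then $u=p(t^mo,b)\,w\,p(a,o)$ sends $o$ to $t^mo$. We have $s\in R^{\bar o}$ by Lemma~\ref{fixed}, so Lemma~\ref{transport} and \eqref{loop} give $us=s^{m+1}$. Thus $w\notin I_{k-1}$.

No generator kills an element of $\Conf_{n-1}$, so $I_{n-2}=\emptyset$. Let $a\in\Conf_k$ and $b\in\Conf_{k+1}$ satisfy $\bar a\subseteq\bar b$. If $x_ja\neq0$, then the definition shows that $x_jb\neq0$ and $\overline{x_ja}\subseteq\overline{x_jb}$. Hence $wW_k\neq0$ implies $wW_{k+1}\neq0$, that is, $I_k\subseteq I_{k-1}$. Finally, if $e_Xa\neq0$, then this configuration occupies all sites of $X$, by Lemma~\ref{fixed}. So $e_X$ kills $W_{|X|-1}$.
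\end{proof}

\section{Irreducible representations of $K[C_n]$}\label{sec:main}

We first recall the two constructions that appear in the theorem.

A one-dimensional representation is \emph{induced by an idempotent} $e\in C_n$ if it sends $w\in C_n$ to $1$ when $e\in C_nwC_n$, and to $0$ otherwise. For $X\subsetneq\Z_n$ define a representation $\chi_X:R\to K$ by $\chi_X(x_j)=1$ for $j\in X$ and $\chi_X(x_j)=0$ for $j\notin X$. It is induced by $e_X$. Indeed, if $\chi_X(w)=1$, then $we_X=e_X$ by Lemma~\ref{fixed}. If $\chi_X(w)=0$, then $e_X\notin C_nwC_n$ because $\chi_X(e_X)=1$.

The second construction is the standard extension of a simple module from an ideal to the whole algebra. Let $D=K_0[M_i]$, let $V$ be a simple $D$-module (so $DV\neq0$), and let $0\neq v\in V$. Then $V=Dv$, and we put $w(\alpha v)=(w\alpha)v$ for $w\in C_n$, $\alpha\in D$. This is well defined, since $\alpha v=0$ implies $D(w\alpha)v=0$ and hence $(w\alpha)v=0$. It is the unique extension of the action to $R/K[I_i]$, and the resulting irreducible representation of $R$ is said to be \emph{induced by a representation of} $K_0[M_i]$. Every simple $R$-module $V$ with $I_iV=0$ and $s_iV\neq0$ arises in this way. Indeed, the vectors killed by $D$ form a proper submodule, which must be zero. So $Dv=V$ for all $v\neq0$, and $V$ is simple over $D$.

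The following is \cite[Theorem 4.2]{W}, with no assumption on the field or on the dimension.

\begin{theorem}\label{main}
Let $\varphi$ be an irreducible representation of $K[C_n]$. Let $i\in\{-1,\ldots,n-2\}$ be the least index with $\varphi(K[I_i])=0$, so that $i=n-2$ exactly when $\varphi(K[I_{n-3}])\neq0$.
\begin{enumerate}
\item[1)] For $i\geqslant0$ there are two possibilities:
\begin{enumerate}
\item[a)] $\varphi(K_0[M_i])\neq0$, and $\varphi$ is induced by an irreducible representation of $K_0[M_i]$;
\item[b)] $\varphi(K_0[M_i])=0$, and $\varphi$ is the one-dimensional representation induced by an idempotent $e\in I_{i-1}\setminus I_i$, with $\varphi(e)=1$.
\end{enumerate}
\item[2)] For $i=-1$, $\varphi$ is the one-dimensional representation induced by an idempotent $e\in C_n\setminus I_{-1}$, with $\varphi(e)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V$ be the corresponding simple module and let $k$ be its level. If $k=0$, then all generators act as zero, so $\varphi=\chi_\emptyset$. Since $1\notin I_{-1}$, we are in case 2) with $e=1$.

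Let $k\geqslant1$, and choose $a\in\Conf_k$ and $0\neq v\in V^{\bar a}$. The ideal $I_{k-1}$ kills $a$ by Proposition~\ref{ideals}. Hence it kills $v$ by Lemma~\ref{transport}, and so it kills $V=Rv$. If $k\geqslant2$, then $e_{\bar a}\in I_{k-2}$ fixes $v$, and therefore $i=k-1$. If $k=1$, then by the definition of $I_{-1}$ we have $i=0$ when $sV\neq0$, and $i=-1$ when $sV=0$. So whenever $sV\neq0$ we have $i=k-1$, and 1a) holds by the discussion above.

Assume that $sV=0$. Choose $m\geqslant0$ with $t^mo\geqslant a$ and put $c=t^{m+1}o$. For every $b\geqslant c$, formula \eqref{loop} gives
$$p(b,a)v=p(b,c)\,s\,p(t^mo,a)v=0.$$
Only finitely many $b\geqslant a$ fail to satisfy $b\geqslant c$, because the entries of a configuration differ by less than $n$. So there is a maximal $b\geqslant a$ such that $v'=p(b,a)v\neq0$. By Lemma~\ref{transport}, $x_jv'=v'$ for $j\in\bar b$. For $j\notin\bar b$ we have $x_jv'=0$: this follows from Lemma~\ref{transport} if $x_jb=0$, and from the maximality of $b$ if $x_j$ makes a move.

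Thus $V=Kv'$ and $\varphi=\chi_{\bar b}$, which is induced by $e=e_{\bar b}$. As $\varphi(e)=1$, we have $e\notin I_i$. If $k=1$, this is case 2). If $k\geqslant2$, then $e\in I_{k-2}=I_{i-1}$, and $\varphi(K_0[M_i])=0$ because $s$ generates $M_i$ as an ideal. This is case 1b).
\end{proof}

\section{Simple modules over $K_0[M_i]$}\label{sec:Mi}

From now on $K$ is algebraically closed. To complete the list of representations we make case 1a) explicit, recovering the results of \cite[Section 5]{W}. Fix $0\leqslant i\leqslant n-2$ and put $k=i+1$, so that $s=s_i$. The simple $K_0[M_i]$-modules are the simple $R$-modules $V$ with $I_iV=0$ and $sV\neq0$. We have $s\in I_{i-1}$, by Proposition~\ref{ideals} if $i\geqslant1$ and by definition if $i=0$. So the proof of Theorem~\ref{main} shows that these modules have level $k$.

Two configurations occupy the same sites exactly when they lie in one orbit of $t$. Hence $W_k$ is a free $K[t,t^{-1}]$-module of rank $\binom nk$, and for $\lambda\in K^*$ the $R$-module
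$$W_k(\lambda)=W_k/(t-\lambda)W_k$$
has dimension $\binom nk$.

\begin{lemma}\label{rankone}
The space $sW_k$ is spanned by the orbit of $o$, and $s^2=ts$ on $W_k$. For $w\in C_n$, either $swo=0$ and $sws\in I_i$, or $swo=t^mo$ and $sws=s^{m+1}$ for some $m\geqslant1$.
\end{lemma}
\begin{proof}
A configuration $sa\neq0$ occupies the sites $\bar o$, by Lemma~\ref{fixed}. Together with $so=to$ this gives the first assertion. If $swo=0$, then $swsW_k=0$, so $sws\in I_i$. Otherwise $swo=t^mo\geqslant wo\geqslant o$. Here $m=0$ would give $wo=o$ and $so=o$, so $m\geqslant1$. Lemma~\ref{transport}, applied to $s\in R^{\bar o}$, yields $sws=s^{m+1}$.
\end{proof}

In the next proof $s$ plays the part that an idempotent plays for finite semigroups in \cite{GMS}.

\begin{proposition}\label{param}
For every $\lambda\in K^*$ the module $W_k(\lambda)$ has a unique simple quotient $L_k(\lambda)$, and $s$ acts on it as $\lambda$ times an idempotent of rank one. Every simple $K_0[M_i]$-module is isomorphic to $L_k(\lambda)$ for exactly one $\lambda\in K^*$.
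\end{proposition}
\begin{proof}
In $W_k(\lambda)$ we have $sW_k(\lambda)=Ko$ and $so=\lambda o$, and $o$ is a generator by Lemma~\ref{paths}. So every proper submodule $U$ satisfies $sU\subseteq U\cap Ko=0$. The sum of all proper submodules is then killed by $s$, and hence is proper. This proves the first assertion, and shows that $L_k(\lambda)$ determines $\lambda$.

Let $V$ be a simple $K_0[M_i]$-module. If $0\neq v\in sV$, then $v\in V^{\bar o}$, and Lemmas~\ref{transport} and~\ref{rankone} give $sV=sRv=sK[s]v$. Thus $sV$ is a simple $K[s]$-module on which $s$ does not act as zero. So $sV=Kv$ and $sv=\lambda v$ for some $\lambda\in K^*$. For $b\geqslant o$ we have $p(tb,o)=p(tb,to)p(to,o)=p(b,o)s$. Therefore the linear map
$$W_k\longrightarrow V,\qquad b\longmapsto\lambda^{-m}p(t^mb,o)v\quad(m\text{ large}),$$
does not depend on $m$ and vanishes on $(t-\lambda)W_k$. It is an $R$-homomorphism by Lemma~\ref{transport}, and it sends $o$ to $v$. Hence $V\simeq L_k(\lambda)$.
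\end{proof}

So the irreducible representations of $K[C_n]$ are, without repetition, the $\chi_X$ with $X\subsetneq\Z_n$ and the $L_k(\lambda)$ with $1\leqslant k\leqslant n-1$, $\lambda\in K^*$. In \cite{W} their dimensions are expressed as ranks of specialized sandwich matrices. We compute them by adapting R.~Steinberg's classical argument on exterior powers of reflection representations.

\begin{proposition}\label{dimension}
If $\lambda\neq(-1)^{n-k-1}$, then $W_k(\lambda)$ is simple, so $\dim L_k(\lambda)=\binom nk$. If $\lambda=(-1)^{n-k-1}$, then $\dim L_k(\lambda)=\binom{n-1}k$.
\end{proposition}
\begin{proof}
Put $d=n-k$ and $\mu=(-1)^{d-1}\lambda$. Let $E$ have basis $h_1,\ldots,h_n$, and put $h_0=\mu h_n$. For $1\leqslant j\leqslant n$ let $x_j$ send $h_j$ to $h_{j-1}$ and fix the other basis vectors. Send each configuration $a$ with entries in $\{1,\ldots,n\}$ to the wedge product of the $h_j$, $j\notin\bar a$, in increasing order. This identifies $W_k(\lambda)$ with $\Lambda^dE$, where $x_j$ acts on all factors. The sign in $\mu$ accounts for carrying $h_n$ past $d-1$ factors when $x_1$ makes a move.

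Let $g_j=h_j-h_{j-1}$, let $F$ be the span of the $g_j$, and let $\partial_j$ be contraction with the $j$th coordinate function. On the exterior algebra
$$(1-x_j)u=g_j\wedge\partial_ju,$$
and $\partial_jg_l\neq0$ exactly when $l\in\{j,j+1\}$. In particular $\Lambda^dF$ is a submodule. We claim that it lies in every nonzero submodule $U$ of $\Lambda^dE$.

Take $u\in U$ with a nonzero coefficient at $\bigwedge_{j\in Y}h_j$, where $|Y|=d$. Multiply the operators $1-x_j$, $j\in Y$, with $1-x_{j+1}$ to the left of $1-x_j$ whenever both occur. In this product all contractions can be moved to the right at the cost of a sign. So it sends $u$ to $g_Y=\bigwedge_{j\in Y}g_j$ times a nonzero scalar, and $g_Y\in U$. If $j\notin Y$ and $j+1\in Y$, then applying $1-x_j$ to $g_Y$ replaces $g_{j+1}$ by $g_j$, up to a nonzero scalar. These steps are reversed moves, so by Lemma~\ref{paths} they lead from $Y$ to every $d$-element set. This proves the claim. As $\dim F\geqslant n-1$, the module $\Lambda^dF$ is nonzero, hence simple, for all $1\leqslant d\leqslant n-1$.

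If $\mu\neq1$, then $F=E$ and we are done. If $\mu=1$, then $F$ is a hyperplane and every $x_j$ is the identity on $E/F$. Hence $\Lambda^dE/\Lambda^dF\simeq\Lambda^{d-1}F$, which is a simple module of dimension $\binom{n-1}{d-1}=\binom{n-1}k$.
\end{proof}

For $n=3$ the exceptional modules are $L_1(-1)$, of dimension $2$, and $L_2(1)$, of dimension $1$. This agrees with \cite[Section 6]{W}.

We have not needed the fact, due to \cite{OW,OW2}, that $M_i$ is of matrix type. For completeness we deduce it too. Recall that $\mathcal M^0(S,A,B;P)$, where $P=(p_{\beta\alpha})$, consists of a zero $\theta$ and the triples in $S\times A\times B$. The product is $(g;\alpha,\beta)(g';\alpha',\beta')=(gp_{\beta\alpha'}g';\alpha,\beta')$, read as $\theta$ if $p_{\beta\alpha'}=\theta$.

\begin{proposition}\label{matrix}
We have $M_i\simeq\mathcal M^0(S,A,B;P)$, where $S=\{s^m:m\geqslant1\}$, $|A|=|B|=\binom nk$, and $P$ has entries in $S\cup\{1,\theta\}$. Each $L_k(\lambda)$ extends uniquely to $\mathcal M^0(G,A,B;P)$, where $G$ is the infinite cyclic group generated by $s$.
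\end{proposition}
\begin{proof}
In each orbit of $t$ take the least configuration $b\geqslant o$, and let $A$ consist of the corresponding elements $p(b,o)$. If $us\notin I_i$, then $uo=t^mb$ for one such $b$ and some $m\geqslant0$, so $us=p(b,o)s^{m+1}$ by Lemma~\ref{transport}. The anti-automorphism $\tau:x_j\mapsto x_{k-j}$ of $C_n$ fixes $s=x_0(x_1\cdots x_{k-1})(x_{n-1}\cdots x_{k+1})x_k$, and therefore preserves $I_i$. Put $B=\tau(A)$. It follows that every nonzero element of $M_i$ is of the form $\alpha s^m\beta$ with $\alpha\in A$, $\beta\in B$, $m\geqslant1$.

Conversely, $s\beta=\tau(\tau(\beta)s)\notin I_i$. So $\alpha s^m\beta$ maps $W_k$ onto the span of the orbit of $\alpha o$. Hence this element lies outside $I_i$ and determines $\alpha$. By symmetry it determines $\beta$, and it determines $m$ because it acts as $t^{m-1}\alpha s\beta$. By Lemma~\ref{rankone}, either $s\beta\alpha s\in I_i$ or $s\beta\alpha s=s^l$ with $l\geqslant2$. Setting $p_{\beta\alpha}=\theta$ or $p_{\beta\alpha}=s^{l-2}$, respectively, gives the isomorphism.

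For the extension let $(s^m;\alpha,\beta)$ act as $\lambda^{m-1}\alpha s\beta$ for all $m\in\Z$. It is unique because, for large $m$, a given triple multiplies all $(s^m;\alpha,\beta)$ into $M_i$, and the images of the latter elements span $L_k(\lambda)$.
\end{proof}

\section{The prime spectrum of $K[C_n]$}\label{sec:prime}

The description of prime ideals, which precedes the classification in \cite[Theorem 3.1]{W}, now follows from it. Let $J_i$ be the annihilator of $W_{i+1}$ in $R$.

\begin{theorem}
The minimal prime ideals of $K[C_n]$ are $J_0,\ldots,J_{n-2}$. None of them is maximal, and all other prime ideals are maximal. Moreover, $J_i$ is the largest ideal that contains $I_i$ and meets $K[s_i]$ trivially.
\end{theorem}
\begin{proof}
Let $k=i+1$ and $N=\binom nk$. The basis of configurations with entries in $\{1,\ldots,n\}$ embeds $R/J_i$ in $T=\Mat_N(K[t])$. Apply Proposition~\ref{dimension} over an algebraic closure $\Omega$ of $K(t)$, with $\lambda=t$. By Burnside's theorem the image of $R$ spans $\Mat_N(\Omega)$, and hence so does the nonzero image of the ideal $RsR$. The latter image is a $K[t]$-module, since $s^2=ts$ on $W_k$. So it contains $fT$ for some $0\neq f\in K[t]$.

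Every nonzero ideal $Q$ of $R/J_i$ therefore contains the nonzero ideal $f^2TQT$ of $T$. Thus $R/J_i$ is prime and infinite dimensional, while its proper quotients are finite dimensional. It follows that primes strictly containing $J_i$ are maximal, and that there are no strict inclusions among the $J_i$. Also $J_i$ is not maximal, as it annihilates the finite dimensional module $L_k(1)$.

Next we show that any prime ideal $P$ contains some $J_i$. Let $k$ now be the level of $V=R/P$. If $k\geqslant1$, take $0\neq v\in V^{\bar a}$ with $a\in\Conf_k$. By Lemma~\ref{transport} every element of $R$ that kills $a$ kills $v$. So $J_{k-1}v=0$, and $J_{k-1}\subseteq P$ by primeness. If $k=0$, then $P=\ker\chi_\emptyset$. This ideal contains $J_0$, because every generator kills the alternating sum of the basis vectors $(1),\ldots,(n)$ of $W_1((-1)^n)$.

Finally, $I_i\subseteq J_i$, and $J_i\cap K[s_i]=0$ because $s_i^mo=t^mo$. If an ideal $Q$ has these two properties, then Lemma~\ref{rankone} gives $s_iQs_i\subseteq Q\cap(K[s_i]+K[I_i])=K[I_i]\subseteq J_i$. As $J_i$ is prime and $s_i\notin J_i$, we get $Q\subseteq J_i$.
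\end{proof}

\section{Hecke--Kiselman algebras with a polynomial identity}\label{sec:PI}

We conclude with \cite[Theorem 7.1]{W}. Here three published facts are used. The first translates the hypothesis into a condition on the graph, and the other two are general.
\begin{enumerate}
\item[(A)] $K[\HK_\Theta]$ is a PI-algebra if and only if no two different oriented cycles of $\Theta$ are joined by an oriented path, possibly of length zero \cite{MO1}.
\item[(B)] Simple modules over a finitely generated PI-algebra over a field are finite dimensional \cite[Theorem 13.10.3]{MR}.
\item[(C)] Over an algebraically closed field, the finite dimensional simple modules over a tensor product of algebras are precisely the tensor products of finite dimensional simple modules over the factors \cite[Theorem 3.10.2]{E}.
\end{enumerate}
Assume that $K[\HK_\Theta]$ is a PI-algebra. Let $\Theta'$ have the vertices of $\Theta$ and those of its arrows that lie on oriented cycles. By (A), the components $\Theta_1,\ldots,\Theta_m$ of $\Theta'$ are single vertices or oriented cycles. So each $R_l=K[\HK_{\Theta_l}]$ is either $K\oplus K$ or one of the algebras $K[C_n]$. Commuting idempotents satisfy (iii), so there is a natural surjection
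$$\pi:K[\HK_\Theta]\longrightarrow K[\HK_{\Theta'}]=R_1\otimes\cdots\otimes R_m.$$
The use of sources and sinks below comes from the computation of the radical in \cite{OW2}, but the radical itself is not needed.

\begin{theorem}
If $K[\HK_\Theta]$ is a PI-algebra, then its simple modules are precisely the products $V_1\otimes\cdots\otimes V_m$ of simple $R_l$-modules $V_l$, with the action defined through $\pi$. Its maximal ideals correspond bijectively under $\pi$ to those of $K[\HK_{\Theta'}]$, and the latter are precisely the ideals
$$\sum_{l=1}^mR_1\otimes\cdots\otimes R_{l-1}\otimes P_l\otimes R_{l+1}\otimes\cdots\otimes R_m,$$
where $P_l$ is a maximal ideal of $R_l$.
\end{theorem}
\begin{proof}
Let $V$ be a simple module, and let $\Gamma$ be the full subgraph of $\Theta$ on the vertices $j$ for which $x_j$ does not act as a scalar. If $j$ were a sink of $\Gamma$, then $x_lx_j=x_jx_lx_j$ would hold on $V$ for all $l$, so $x_jV$ would be a submodule. If $j$ were a source, then $x_jx_l=x_jx_lx_j$ would hold on $V$ for all $l$, so $\ker x_j$ would be a submodule. In either case the idempotent $x_j$ would act as $0$ or $1$. Hence $\Gamma$ has no sinks and no sources.

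Every arrow of $\Gamma$ can therefore be prolonged to a walk from an oriented cycle to an oriented cycle. By (A) these two cycles coincide, so the arrow itself lies on an oriented cycle. Consequently every arrow of $\Theta$ that is not in $\Theta'$ has an end outside $\Gamma$, and its two generators commute on $V$. Thus the action factors through $\pi$, and the first assertion follows from (B) and (C).

By (B), the maximal ideals are exactly the annihilators of simple modules. If $P_l$ is the annihilator of $V_l$, then $\bigotimes_lR_l/P_l=\operatorname{End}_K(V_1\otimes\cdots\otimes V_m)$. So the annihilator of the product is the kernel of $\bigotimes_lR_l\to\bigotimes_lR_l/P_l$, which is the displayed ideal.
\end{proof}

\end{document}
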